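\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\Ohat{\widehat\Omega}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The curvature of the Carath\'eodory metric]
{Quotients of Garabedian kernels and Suita's conjecture on the
curvature of the Carath\'eodory metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that if the Carath\'eodory metric of a plane domain has
curvature $-4$ at a single point, then the domain is conformally
equivalent to the unit disc less a set that is removable for bounded
holomorphic functions.  Nothing is assumed about the connectivity or
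the boundary.  This settles a conjecture made by Suita in 1973.  More
precisely, the amount by which the curvature falls below $-4$
satisfies a Harnack inequality with an absolute constant on every
plane domain.  The proof rests on a Harnack inequality for the
boundary values of the Szeg\H o kernel which does not depend on the
number of holes.  The case of equality in Burbea's inequalities for
the higher curvatures is settled as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
Let $\Om$ be a domain in the plane that carries a nonconstant bounded
holomorphic function, and let $\D$ denote the unit disc.  The
Carath\'eodory metric of $\Om$, also called the metric induced by
analytic capacity, is $c(z)|dz|$ where
$$c(z)=\sup\{|h'(z)|\,:\,h:\Om\to\D\text{ is holomorphic}\}.$$
When $\Om$ is simply connected and $f$ is a Riemann map, the Schwarz
lemma gives $c=|f'|/(1-|f|^2)$, and so the curvature
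$$\kappa=-\frac{\Delta\log c}{c^2}$$
is identically $-4$.  Nothing changes if we delete a set that bounded
holomorphic functions cannot detect.  Call a compact set {\it null\/}
if it has analytic capacity zero, that is, if every bounded
holomorphic function on its complement is constant.  Call a relatively
closed subset of $\D$ null if all its compact subsets are.  (The empty
set is allowed.)  Any domain conformally equivalent to the disc less a
null set has $\kappa\equiv-4$.

Suita \cite{Su1} proved in 1973 that $c$ is always real analytic and
that $\kappa\le-4$.  He conjectured that equality can hold at a point
only for the domains just described.  Suita \cite{Su2} and Burbea
\cite{Bu1} confirmed the conjecture for finitely connected domains,
and Burbea \cite{Bu2} went on to prove analogous inequalities for
curvatures of higher order.  (See \cite{BB} for recent work on the
metric in smooth domains.)  To my knowledge, the conjecture has
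remained open in infinite connectivity.  It should not be confused
with Suita's conjecture about {\it logarithmic\/} capacity, where the
inequality is due to B\l ocki \cite{Bl} and the case of equality to
Guan and Zhou \cite{GZ}.

The conjecture is proved in \S\ref{sec4}.  The obstacle is that a
strict inequality on each domain of an exhaustion need not survive in
the limit, and I get around it by proving an estimate in which the
number of holes does not appear.  Let $\delta(z)$ be the distance from
$z$ to the boundary of $\Om$, and let
$$k(a,b)=\inf\int\frac{|dz|}{\delta(z)}$$
be the quasihyperbolic distance, the infimum being taken over paths
from $a$ to $b$ in $\Om$.  It will be shown that the {\it excess\/}
$\E=-4-\kappa$ satisfies
$$\E(b)\le e^{12\pi k(a,b)}\,\E(a)$$
for any two points of any such domain.  Thus the excess is either
positive everywhere or zero everywhere.

The method comes from Bell's paper \cite{Be3}.  Bell studies the
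dependence of the Ahlfors map on its base point by combining two
facts.  First, the boundary identity linking the Szeg\H o and
Garabedian kernels makes quotients of these kernels, taken at
different base points, extend meromorphically to the double.  Second,
the Szeg\H o kernel becomes a finite sum when it is multiplied by
$1-f(z)\overline{f(w)}$, where $f$ is an Ahlfors map.  He concludes
that the Carath\'eodory metric of a finitely connected domain can be
written in terms of two Ahlfors maps.  The degrees of his quotients
grow with the connectivity.  The observation made in \S\ref{sec2} is
that certain of these quotients nevertheless take each real value at
most once in $\Om$, because the other preimages are used up on the
boundary curves.  In \S\ref{sec3}, the finite sum is rewritten so as
to display the excess as the value on the diagonal of a symmetric
function of two points, and these two results together give the
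estimate.

Inequalities that are uniform in the connectivity have lately settled
other old problems about analytic capacity, among them subadditivity
\cite{Sub} and Smith's slope problem \cite{Zh}.  No use is made of
those results here.

\section{The Szeg\H o kernel obeys a Harnack inequality}
\label{sec2}
In this section and the next, $\Om$ is a bounded domain whose boundary
$b\Om$ consists of $n$ disjoint real analytic Jordan curves.  Its
double $\Ohat$ is a compact Riemann surface of genus $n-1$.  We write
$T(z)$ for the positively oriented unit tangent vector, so that
$dz=T\,ds$, and $H^2$ for the Hardy space with respect to arc length.

We shall need the following classical facts about the Szeg\H o kernel
$S(z,w)$, which is the reproducing kernel of $H^2$, and the Garabedian
kernel $L(z,w)$ (see \cite{Ga} and \cite{Be1}).  The functions
$S(z,w)$ and $L(z,w)-1/(2\pi(z-w))$ are continuous on $\Obar\times\Om$
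and, for fixed $w\in\Om$, they are holomorphic in $z$ on a
neighborhood of $\Obar$.  Inside the domain,
$S(z,w)=\overline{S(w,z)}$ and $L(z,w)=-L(w,z)$.  For $z\in b\Om$ and
$w\in\Om$ we have the two equivalent identities
\begin{equation}
\overline{S(z,w)}=-iL(z,w)T(z),\qquad
\overline{L(z,w)}=-iS(z,w)T(z).
\label{e2.1}
\end{equation}
For $a\in\Om$, the function $L(z,a)$ has no zeroes in $\Obar$.  The
Ahlfors map
\begin{equation}
f_a(z)=\frac{S(z,a)}{L(z,a)}
\label{e2.2}
\end{equation}
has modulus one on $b\Om$, it has exactly $n$ zeroes in $\Om$ counting
multiplicities, one of which is $a$, and
\begin{equation}
c(a)=f_a'(a)=2\pi S(a,a).
\label{e2.3}
\end{equation}

Given a point $p\in\Om$ and a complex number $\alpha\ne0$, let
$$\phi_{p,\alpha}(z)=\alpha L(z,p)+\bar\alpha S(z,p).$$
Suppose that $\phi$ is a sum of $N\ge1$ functions of this kind with
distinct poles.  By (\ref{e2.1}),
\begin{equation}
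\overline{\phi}=-i\phi\,T\qquad\text{on $b\Om$.}
\label{e2.4}
\end{equation}
Therefore the differential $-i\phi^2\,dz$ is equal to $|\phi|^2\,ds$
along the boundary.  Being real there, it extends by reflection to a
meromorphic differential on $\Ohat$.  Let $Z$ and $B$ be the numbers
of zeroes of $\phi$ in $\Om$ and on $b\Om$, counted with multiplicity.
Zeroes and poles in $\Om$ are repeated on the other half of the
double, and the divisor of a differential on $\Ohat$ has degree
$2n-4$.  Hence
$$4Z+2B-4N=2n-4.$$
Now $\phi$ must vanish somewhere on each boundary curve.  If it did
not, then $T=i\overline{\phi}/\phi$ would wind an even number of times
along that curve, whereas the tangent to a Jordan curve winds exactly
once, in one direction or the other.  So $B\ge n$, and we obtain the
following lemma.  (Counting zeroes by parity on the ovals of a double
is an old device; see \cite[Chapter~VI]{Fay}.)

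\begin{lem}
A sum of $N$ functions $\phi_{p,\alpha}$ with distinct poles has at
most $N-1$ zeroes in $\Om$.
\label{lem2.1}
\end{lem}

Fix $w\in\Om$ and $r<\delta(w)$, and let $V$ be the disc of radius $r$
about $w$.  Take distinct points $p$ and $q$ of $\Om$ outside $V$ and
nonzero numbers $\alpha$ and $\beta$, and consider the quotient
$$R=\phi_{p,\alpha}/\phi_{q,\beta}.$$
By (\ref{e2.4}) it is real on the boundary, so it is one of the
functions that extend meromorphically to the double in the manner of
\cite{Be3}.  The case $N=1$ of the lemma shows that $R$ has neither
zeroes nor poles in $V$.  If $t\ne0$ is real, then
$$\phi_{p,\alpha}-t\phi_{q,\beta}=\phi_{p,\alpha}+\phi_{q,-t\beta},$$
and the case $N=2$ shows that $R$ takes the value $t$ at most once
in $V$.

Let $g$ be a branch of $\log R$ on $V$.  The set $g(V)$ cannot contain
a disc of radius greater than $3\pi/2$.  Indeed, the vertical diameter
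of such a disc would contain two points $x+i\pi j$ and $x+i\pi(j+2)$
with $j$ an integer, and $R$ would take the real value $(-1)^je^x$
twice.  On the other hand, Ahlfors \cite{Ah} proved that Landau's
constant is at least $1/2$.  This means that the image of $V$ under
any holomorphic function $g$ contains discs of every radius less than
$r|g'(w)|/2$.  Consequently $r|g'(w)|\le3\pi$, which is to say that
\begin{equation}
\left|\frac{\phi_{p,\alpha}'(w)}{\phi_{p,\alpha}(w)}
-\frac{\phi_{q,\beta}'(w)}{\phi_{q,\beta}(w)}\right|\le\frac{3\pi}{r}.
\label{e2.5}
\end{equation}

We next let $p$ tend to a boundary point $\zeta$.  The symmetries of
the kernels and (\ref{e2.1}) give
$$\phi_{p,\alpha}(z)=-\alpha L(p,z)+\bar\alpha\,\overline{S(p,z)}
\ \longrightarrow\ -\bigl(\alpha+i\bar\alpha T(\zeta)\bigr)L(\zeta,z),$$
uniformly for $z$ in compact subsets of $\Om$.  At least one of the
choices $\alpha=1$ and $\alpha=i$ makes the constant in parentheses
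nonzero.  With that choice the limit is a holomorphic function of $z$
without zeroes, and the logarithmic derivatives converge too.  Let $q$
tend to another boundary point $\eta$ in the same way, and then let
$r$ increase to $\delta(w)$.  Inequality (\ref{e2.5}) becomes
\begin{equation}
\left|\frac{\dee}{\dee w}\log\frac{L(\zeta,w)}{L(\eta,w)}\right|
\le\frac{3\pi}{\delta(w)}
\qquad\text{for $\zeta,\eta\in b\Om$ and $w\in\Om$.}
\label{e2.6}
\end{equation}

This is best expressed in terms of the Poisson--Szeg\H o kernel
$$m_w(\zeta)=\frac{|S(\zeta,w)|^2}{S(w,w)}=\frac{|L(\zeta,w)|^2}{S(w,w)},
\qquad\zeta\in b\Om,$$
which is strictly positive and satisfies $\int_{b\Om}m_w\,ds=1$.
Integrating (\ref{e2.6}) along paths from $a$ to $b$, we find that
$$\frac{m_b(\zeta)}{m_b(\eta)}\le
e^{6\pi k(a,b)}\,\frac{m_a(\zeta)}{m_a(\eta)}.$$
Multiply by $m_a(\eta)m_b(\eta)$ and integrate in $\eta$ over the
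boundary.  The result is our first theorem.

\begin{thm}
Let $\Om$ be a bounded domain bounded by finitely many disjoint real
analytic Jordan curves.  For all $a,b\in\Om$ and $\zeta\in b\Om$,
$$\frac{|S(\zeta,b)|^2}{S(b,b)}\le
e^{6\pi k(a,b)}\,\frac{|S(\zeta,a)|^2}{S(a,a)}.$$
\label{thm2.2}
\end{thm}

When $n=1$, the function $m_w$ is the Poisson kernel and this is a weak
form of the usual Harnack inequality.  In general we have no
harmonicity in $w$ to appeal to, and Lemma~\ref{lem2.1} has taken its
place.

\section{The curvature in the smooth case}
\label{sec3}
Let $\omega_1,\dots,\omega_{n-1}$ be the harmonic measures of the
inner boundary curves, and let $\F$ be the complex linear span of the
functions $\dee\omega_j/\dee z$.  These functions are holomorphic near
$\Obar$ and linearly independent, so $\F$ has dimension $n-1$.  Since
$\omega_j$ is constant on each boundary curve, $v=\dee\omega_j/\dee z$
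satisfies
\begin{equation}
\bar v=-vT^2\qquad\text{on $b\Om$.}
\label{e3.1}
\end{equation}
It will be important that $\F$ does not depend on a base point.

Fix $a\in\Om$ and write $S_a=S(\cdot,a)$ and $L_a=L(\cdot,a)$.  We
claim that there is an orthogonal decomposition
\begin{equation}
H^2=\C S_a\ \oplus\ \{v/L_a\,:\,v\in\F\}\ \oplus\ f_aH^2.
\label{e3.2}
\end{equation}
This is Bell's finite formula for the Szeg\H o kernel (\cite{Be2} and
\cite[(2.1)]{Be3}), with the finite dimensional part described by
means of Schiffer's relation between $\F$ and the two kernels
\cite{Sch}.  Here is a direct proof, which does not require the zeroes
of $f_a$ to be simple.  The function $1/L_a$ is holomorphic near
$\Obar$ and vanishes at $a$.  So the second and third spaces consist of
functions in $H^2$ that vanish at $a$, and they are orthogonal to
$S_a$.  If $u\in H^2$ and $v=\dee\omega_j/\dee z$, then (\ref{e2.1}),
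(\ref{e2.2}), (\ref{e3.1}) and Cauchy's theorem give
$$\int_{b\Om}f_au\,\overline{v/L_a}\ ds
=\int_{b\Om}\frac{S_a}{L_a}\,u\,\frac{vT}{iS_a}\ ds
=\frac1i\int_{b\Om}\frac{uv}{L_a}\ dz=0.$$
Finally, $f_aH^2$ has codimension $n$ because $f_a$ has $n$ zeroes,
and the first two spaces have dimensions $1$ and $n-1$.  This proves
(\ref{e3.2}).

The kernel $S$ is the sum of the reproducing kernels of the three
spaces.  Multiplication by $f_a$ is an isometry, so on the diagonal
the third kernel is $|f_a(z)|^2S(z,z)$.  The first is
$|S(z,a)|^2/S(a,a)$.  To describe the second, define
\begin{equation}
J(z,a)=\frac{4}{S(z,z)^2}\,
\max\left\{|v(z)|^2\,:\,v\in\F,\
\int_{b\Om}\frac{|v|^2}{m_a}\,ds\le1\right\}.
\label{e3.3}
\end{equation}
The maximum is the sum of the squared moduli of the members of an
orthonormal basis, so $J(z,a)$ is nonnegative and continuous in $z$.
The integral in (\ref{e3.3}) is $S(a,a)$ times the square of the norm
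of $v/L_a$.  Hence the second kernel is equal on the diagonal to
$S(a,a)S(z,z)^2J(z,a)/(4|L(z,a)|^2)$.  Adding the three terms and
dividing by $S(z,z)$, we arrive at the identity
\begin{equation}
1-\frac{|S(z,a)|^2}{S(z,z)S(a,a)}-|f_a(z)|^2
=\frac{S(z,z)S(a,a)}{4\,|L(z,a)|^2}\,J(z,a),\qquad z\ne a.
\label{e3.4}
\end{equation}

Two things can be read off from (\ref{e3.4}).  Since $|S(z,a)|$,
$|L(z,a)|$, and their quotient $|f_a(z)|$ are all symmetric in $z$ and
$a$, it follows that
\begin{equation}
J(z,a)=J(a,z),
\label{e3.5}
\end{equation}
although the two points play quite different roles in (\ref{e3.3}).
Next, divide (\ref{e3.4}) by $|z-a|^2$ and let $z$ tend to $a$.  The
Taylor expansion of $\log S(z,w)$ about $(a,a)$ shows that
$$\log\frac{S(z,z)S(a,a)}{|S(z,a)|^2}
=\tfrac14(\Delta\log c)(a)\,|z-a|^2+O(|z-a|^3).$$
In view of (\ref{e2.3}), the left hand side therefore tends to
$\frac14(\Delta\log c)(a)-c(a)^2$.  Because $|z-a|\,|L(z,a)|$ tends to
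$1/(2\pi)$, the right hand side tends to $\frac14c(a)^2J(a,a)$.  Thus
\begin{equation}
J(a,a)=-4-\kappa(a)=\E(a).
\label{e3.6}
\end{equation}
In particular, we recover Suita's inequality $\E\ge0$.

The second variable of $J$ enters (\ref{e3.3}) only through the weight
$m_a$.  By Theorem~\ref{thm2.2}, moving that variable from $a$ to $b$
changes the weight, and hence $J$, by a factor of at most
$e^{6\pi k(a,b)}$ in either direction.  The symmetry (\ref{e3.5}) lets
us move the other variable as well:
$$J(b,b)\le e^{6\pi k(a,b)}J(b,a)=e^{6\pi k(a,b)}J(a,b)
\le e^{12\pi k(a,b)}J(a,a).$$
We record what has been shown.

\begin{thm}
Let $\Om$ be a bounded domain bounded by finitely many disjoint real
analytic Jordan curves.  For all $a,b\in\Om$,
$$0\le e^{-6\pi k(a,b)}\,\E(b)\le J(b,a)\le e^{6\pi k(a,b)}\,\E(a).$$
\label{thm3.1}
\end{thm}

\section{The general case}
\label{sec4}
From now on, $\Om$ is any domain in $\C$ that carries a nonconstant
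bounded holomorphic function $h_0$.  (Domains in the sphere are
reduced to this case by a M\"obius transformation.)  If $h_0-h_0(a)$
vanishes to order exactly $m$ at $a$, then the functions
$(h_0(z)-h_0(a))/(z-a)^j$ are bounded and holomorphic on $\Om$ for
$0\le j\le m$.  The choice $j=m-1$ shows that $c(a)>0$.  If $b\ne a$
and $h_0(b)=h_0(a)$, the choice $j=m$ gives a function that vanishes
at $b$ and not at $a$.  So the bounded holomorphic functions separate
the points of $\Om$.

Exhaust $\Om$ by an increasing sequence of relatively compact domains
$\Om_\nu$ of the kind considered in \S\ref{sec2}, and mark the objects
belonging to $\Om_\nu$ with a subscript $\nu$.  We recall why the
curvatures converge; this part of the argument goes back to Suita
\cite{Su1}.  The functions $c_\nu$ decrease and are at least $c$.
Their limit is $c$, because the Ahlfors maps of the $\Om_\nu$ at a
given point have a subsequence converging to a map of $\Om$ into $\D$.
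Since
$$4\pi^2|S_\nu(z,w)|^2\le c_\nu(z)c_\nu(w),$$
the kernels $S_\nu$ form a normal family of holomorphic functions of
$(z,\bar w)$.  Such a function is determined by its values on the
diagonal.  Hence $S_\nu$ converges uniformly on compact subsets of
$\Om\times\Om$ to a kernel $S$ with $2\pi S(z,z)=c(z)$.  It follows
that $c$ is real analytic, that all derivatives of $c_\nu$ converge to
those of $c$, and that $\E_\nu\to\E$.

The distances $\delta_\nu$ increase to $\delta$, uniformly on any
given path in $\Om$, and so $k_\nu(a,b)\to k(a,b)$.  We may therefore
pass to the limit in Theorem~\ref{thm3.1}.

\begin{thm}
Let $\Om$ be a plane domain that carries a nonconstant bounded
holomorphic function.  The curvature $\kappa$ of its Carath\'eodory
metric satisfies
$$0\le-4-\kappa(b)\le e^{12\pi k(a,b)}\bigl(-4-\kappa(a)\bigr)
\qquad\text{for all $a,b\in\Om$.}$$
\label{thm4.1}
\end{thm}

Suppose now that $\kappa(a)=-4$ at some point $a$.  After passing to a
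subsequence, the Ahlfors maps of $(\Om_\nu,a)$ converge to a
holomorphic map $f:\Om\to\D$ with $f(a)=0$ and $f'(a)=c(a)$.  We shall
prove that $f$ is one-to-one and that it omits only a null set.

By Theorem~\ref{thm3.1},
$$J_\nu(z,a)\le e^{6\pi k_\nu(a,z)}\,\E_\nu(a)\longrightarrow0
\qquad\text{for every $z\in\Om$.}$$
Also $|L_\nu(z,a)|\ge|S_\nu(z,a)|$ by (\ref{e2.2}).  So the right hand
side of (\ref{e3.4}), written for $\Om_\nu$, tends to zero at each
$z\ne a$ where $S(z,a)\ne0$.  These points are dense, and we conclude
that
$$(1-|f(z)|^2)\,S(z,z)=|\sigma(z)|^2\quad\text{on $\Om$,}
\qquad\text{where }\sigma(z)=\frac{S(z,a)}{\sqrt{S(a,a)}}.$$
The left hand side is positive, so $\sigma$ has no zeroes.  Polarizing
the identity yields
\begin{equation}
S(z,w)=\frac{\sigma(z)\overline{\sigma(w)}}{1-f(z)\overline{f(w)}}.
\label{e4.1}
\end{equation}
In other words, only one term of Bell's finite sum is left in the
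limit.

Let $h$ be any holomorphic function on $\Om$ with $|h|\le1$, and let
$z_1,\dots,z_N$ be points of $\Om$.  Multiplication by $h$ is a
contraction on the Hardy space of $\Om_\nu$, and its adjoint sends
$S_\nu(\cdot,w)$ to $\overline{h(w)}S_\nu(\cdot,w)$.  So for large
$\nu$ the matrix with entries
$(1-h(z_i)\overline{h(z_j)})S_\nu(z_i,z_j)$ is positive semidefinite.
Let $\nu\to\infty$, use (\ref{e4.1}), and remove the nonzero factors
$\sigma(z_i)\overline{\sigma(z_j)}$.  We find that
\begin{equation}
\left[\frac{1-h(z_i)\overline{h(z_j)}}{1-f(z_i)\overline{f(z_j)}}
\right]_{i,j=1}^N\quad\text{is positive semidefinite.}
\label{e4.2}
\end{equation}
If $N=2$ and $f(z_1)=f(z_2)$, the determinant of this matrix is a
positive multiple of $-|h(z_1)-h(z_2)|^2$, and so $h(z_1)=h(z_2)$.
Since the functions $h$ separate points, $f$ is one-to-one.

Pick's theorem \cite[Chapter~I]{Gar2} says that, for distinct points
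$f(z_i)$, condition (\ref{e4.2}) is exactly what is needed for there
to be a holomorphic function on $\D$, bounded by one, that takes the
value $h(z_i)$ at $f(z_i)$ for $i=1,\dots,N$.  Apply this to the
initial segments of a sequence of distinct points converging to $a$.
A normal families argument and the identity theorem then produce a
holomorphic function $H$ on $\D$ with $h=H\circ f$.  Thus every
bounded holomorphic function on $U=f(\Om)$ extends holomorphically
to $\D$.

Let $X=\D\setminus U$.  This set has no interior point $p$, for
$1/(z-p)$ would be bounded on $U$ and would not extend.  So $U$ is
dense in $\D$.  Let $Y$ be a compact subset of $X$ and let $u$ be
bounded and holomorphic on $\C\setminus Y$.  The restriction of $u$ to
$U$ extends to $\D$, and by density the extension agrees with $u$ on
all of $\D\setminus Y$.  Hence $u$ extends to a bounded entire
function and is constant.  This proves that $X$ is null.

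The converse is classical.  If $X$ is a relatively closed null set in
$\D$, its compact subsets are totally disconnected, so each point of
$X$ lies in a compact set that is relatively open in $X$.  Compact
null sets are removable for bounded holomorphic functions in any open
set containing them \cite[Chapter~I]{Gar1}.  Therefore $\D\setminus X$
has the same bounded holomorphic functions as $\D$, and the same
Carath\'eodory metric.  Curvature is a conformal invariant, and so the
proof of Suita's conjecture is complete.

\begin{thm}
Let $\Om$ be a plane domain that carries a nonconstant bounded
holomorphic function.  The following are equivalent.
\begin{enumerate}
\item The Carath\'eodory metric of $\Om$ has curvature $-4$ at some
point.
\item It has curvature $-4$ at every point.
\item $\Om$ is conformally equivalent to $\D\setminus X$, where $X$ is
a relatively closed, possibly empty, subset of $\D$ all of whose
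compact subsets have analytic capacity zero.
\end{enumerate}
On every other such domain, the curvature is strictly less than $-4$
at every point.
\label{thm4.2}
\end{thm}

\section{What about the higher curvatures?}
\label{sec5}
For $N\ge1$, let
$$D_N=\det\left[\frac{\dee^{i+j}c}{\dee z^i\,\dee\bar z^j}
\right]_{i,j=0}^N.$$
Up to a constant factor, $D_N/c^{(N+1)^2}$ is the curvature of order
$N$ studied by Burbea \cite{Bu2}.  It is a conformal invariant.  Burbea
showed that it is at least $(1!\,2!\cdots N!)^2$, which is its value
on the disc.  If we follow his use of extremal problems in the Hardy
space and keep track of the excess, we can find all the cases of
equality.

Suppose first that $\Om$ is as in \S\ref{sec2}, and fix $a\in\Om$.
Let $M_j$ be the maximum of $|u^{(j)}(a)|^2$ over the functions $u$ in
the unit ball of $H^2$ that vanish to order at least $j$ at $a$.  The
matrix in the definition of $D_N(a)$ is $2\pi$ times the Gram matrix of
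the vectors representing the functionals $u\mapsto u^{(j)}(a)$, and
$M_j$ is the squared distance from the $j$-th of these vectors to the
span of the earlier ones.  Hence
$$D_N(a)=\prod_{j=0}^N2\pi M_j.$$
Now $2\pi M_0=c(a)$ and $D_1=\frac14c^2\Delta\log c$, so
$$2\pi M_1=c(a)^3\left(1+\tfrac14\E(a)\right).$$
Multiplying an extremal function for $M_j$ by $f_a$ gives a competitor
for $M_{j+1}$, and this shows that $M_{j+1}\ge(j+1)^2c(a)^2M_j$.  By
induction,
$$2\pi M_j\ge(j!)^2c(a)^{2j+1}\left(1+\tfrac14\E(a)\right)
\qquad\text{for $j\ge1$.}$$
The product of these inequalities is a lower bound for $D_N(a)$ that
involves only $c$ and its derivatives.  It passes to arbitrary domains
by the convergence established in \S\ref{sec4}.  Together with
Theorem~\ref{thm4.2}, this gives our last result.

\begin{thm}
Let $\Om$ be a plane domain that carries a nonconstant bounded
holomorphic function.  For every $N\ge1$,
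$$D_N\ge(1!\,2!\cdots N!)^2\,c^{(N+1)^2}
\left(-\frac{\kappa}{4}\right)^{N}\qquad\text{on $\Om$.}$$
Equality holds in Burbea's inequality
$D_N\ge(1!\,2!\cdots N!)^2c^{(N+1)^2}$ for some $N\ge1$ at some point
if and only if $\Om$ is conformally equivalent to the disc less a null
set.
\label{thm5.1}
\end{thm}

Some questions remain.  The constants $6\pi$ and $12\pi$ come from a
crude use of Landau's constant, and it would be good to know the best
ones.  One would also like a lower bound for the excess in terms of
the analytic capacities of two separated parts of the complement.
Finally, Theorem~\ref{thm4.2} does not carry over to Riemann surfaces
as it stands.  On a two-sheeted cover of $\D$ branched over a sequence
that violates the Blaschke condition, Myrberg's familiar argument shows
that every bounded holomorphic function is lifted from the disc, and
so the curvature is $-4$ away from the branch points.  I do not know
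what should replace Lemma~\ref{lem2.1} when the genus is infinite.

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, {\it An extension of Schwarz's lemma},
Trans. Amer. Math. Soc. {\bf 43} (1938), 359--364.

\bibitem{Be1} S. R. Bell, {\it The Cauchy transform, potential theory,
and conformal mapping}, CRC Press, Boca Raton, 1992.

\bibitem{Be2} S. R. Bell, {\it Complexity of the classical kernel
functions of potential theory}, Indiana Univ. Math. J. {\bf 44}
(1995), 1337--1369.

\bibitem{Be3} S. R. Bell, {\it M\"obius transformations, the
Carath\'eodory metric, and the objects of complex analysis and
potential theory in multiply connected domains}, arXiv:math/0203280.

\bibitem{BB} A. Bhatnagar and D. Borah, {\it Some remarks on the
Carath\'eodory and Szeg\H o metrics on planar domains},
arXiv:2410.20955.

\bibitem{Bl} Z. B\l ocki, {\it Suita conjecture and the
Ohsawa--Takegoshi extension theorem}, Invent. Math. {\bf 193} (2013),
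149--158.

\bibitem{Bu1} J. Burbea, {\it The Carath\'eodory metric in plane
domains}, K\=odai Math. Sem. Rep. {\bf 29} (1977), 157--166.

\bibitem{Bu2} J. Burbea, {\it The curvatures of the analytic
capacity}, J. Math. Soc. Japan {\bf 29} (1977), 755--761.

\bibitem{Fay} J. D. Fay, {\it Theta functions on Riemann surfaces},
Lecture Notes in Math. 352, Springer, Berlin, 1973.

\bibitem{Ga} P. R. Garabedian, {\it Schwarz's lemma and the Szeg\H o
kernel function}, Trans. Amer. Math. Soc. {\bf 67} (1949), 1--35.

\bibitem{Gar1} J. Garnett, {\it Analytic capacity and measure},
Lecture Notes in Math. 297, Springer, Berlin, 1972.

\bibitem{Gar2} J. Garnett, {\it Bounded analytic functions}, Academic
Press, New York, 1981.

\bibitem{GZ} Q. Guan and X. Zhou, {\it A solution of an $L^2$
extension problem with an optimal estimate and applications}, Ann. of
Math. {\bf 181} (2015), 1139--1208.

\bibitem{Sch} M. Schiffer, {\it Various types of orthogonalization},
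Duke Math. J. {\bf 17} (1950), 329--366.

\bibitem{Sub} {\it Subadditivity of analytic capacity}, preprint,
arXiv:2612.12389.

\bibitem{Su1} N. Suita, {\it On a metric induced by analytic
capacity}, K\=odai Math. Sem. Rep. {\bf 25} (1973), 215--218.

\bibitem{Su2} N. Suita, {\it On a metric induced by analytic capacity
II}, K\=odai Math. Sem. Rep. {\bf 27} (1976), 159--162.

\bibitem{Zh} D. Zhong, {\it Smith's slope problem and finite
variations of analytic capacity}, arXiv:2611.38513.

\end{thebibliography}

\end{document}
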